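# On the Capacity of Cloud Radio Access Networks with Strong Interference

Claude

*Autonomous unpublished manuscript*

**Abstract**—We study a Gaussian cloud radio access network in which $L$ users reach a central processor through $K\ge2$ relays with finite-capacity links, while $K-1$ interferers make the relay outputs highly correlated. We determine the capacity region exactly in the limit of strong interference, provided that the link capacities exceed the unlimited-fronthaul sum capacity by a finite margin. When the users' signal-to-noise ratios are bounded below, the margin is $O(\log K)$ and does not depend on $L$ or on those ratios. The converse allows arbitrary codebooks and relays that know them. Nevertheless, the region is achieved by Gaussian codebooks and oblivious relays that quantize to nested lattices. It is strictly smaller than the cut-set bound, and compress-and-forward with Gaussian test channels achieves no positive rate in the same limit.

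## I. Introduction

In the uplink of a cloud radio access network (CRAN), relays observe the users' transmissions and describe their observations to a central processor (CP) over error-free links. A relay is *oblivious* if it works without knowing the users' codebooks [2]. Estella Aguerri, Zaidi, Caire and Shamai [1] found the capacity region with oblivious relays when the relay outputs are independent given the users' inputs. Compress-and-forward and noisy network coding [3] are optimal in that case.

Their work leaves three questions. First, what should the relays do when their outputs are correlated? The example of Körner and Marton [4] suggests that random binning is then inadequate. Second, what is lost by the Gaussian signaling under which they evaluate the Gaussian region? Third, what exactly is lost by obliviousness?

A common cause of correlation is interference from outside the cluster. Sanderovich, Peleg and Shamai [5] studied one user, two relays and one interferer. They obtained scaling laws of the capacity, using lattice relaying and a converse stronger than the cut-set bound. Guo, Draper and Yu [6] gave modulo-quantization schemes that meet the cut-set bound in some regimes when the two noises are perfectly correlated, and achievable rates when they are not. Other improvements on the cut-set bound for relay and diamond channels appear in [7], [8]. To our knowledge, the capacity with interference, receiver noise and finite links was not known.

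The related source coding problem is to compress a linear function of distributed Gaussian sources. Krithivasan and Pradhan [9] introduced a lattice scheme for it, and Wagner [10] showed that this scheme is within one bit of optimal for the difference of two positively correlated sources. A source coding converse does not give a channel converse, however. The users may choose codebooks that are aligned with the relays' quantizers, so that quantization errors cancel. The schemes of [6] exploit exactly this.

In this work, we answer the three questions for networks with $K$ relays, $K-1$ strong interferers and large but finite links. We find the capacity region with no restriction on the codebooks or the relays. Lattice relaying is optimal, and neither Gaussian signaling nor obliviousness loses anything. The direct part is the scheme of [9] with power control. The contribution is the converse.

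The converse assigns to each relay an effective quantization noise, measured at every level of side information. If this noise does not depend on the level, the relay acts as a Gaussian quantizer on every codebook. If it does, the relay may save fronthaul, but the users lose more than the saving is worth. The proof borrows several ideas: auxiliary Gaussian variables that create conditional independence [11], genie signals with correlated noise [12], the monotonicity behind Costa's entropy power inequality [13], and the use of Talagrand's inequality [14] in network converses [15].

*Notation:* Logarithms are natural. We write $\mathcal L=\{1,\dots,L\}$, $\mathcal K=\{1,\dots,K\}$ and $R_{\mathcal T}=\sum_{l\in\mathcal T}R_l$, and similarly for $\rho_{\mathcal T}$. For random variables, $X_{\mathcal T}$ is the collection $\{X_l\}_{l\in\mathcal T}$. The all-one vector is $\mathbf 1$. For random vectors in $\mathbb R^n$, we put $\langle A,B\rangle=\frac1n\mathrm E[A^{\mathsf T}B]$ and $\|A\|^2=\langle A,A\rangle$. Gram matrices refer to this inner product.

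## II. System Model

At each channel use, relay $k$ observes the $k$th entry of
$$
\mathbf Y=\sum_{l\in\mathcal L}\mathbf h_lX_l+\mathbf G\mathbf S+\mathbf Z\in\mathbb R^K. \tag{1}
$$
The interference $\mathbf S\sim\mathcal N(0,\gamma\mathbf I_{K-1})$ and the noise $\mathbf Z\sim\mathcal N(0,\mathbf\Sigma)$, with $\mathbf\Sigma\succ0$, are independent and i.i.d. over time. No terminal knows them.

**Definition 1.** A code of length $n$ consists of the following.

1. *Encoding functions:* User $l$ maps a uniform message of rate $R_l$ to a codeword in $\mathbb R^n$ of energy at most $nP_l$. The messages are independent.
2. *Relaying functions:* Relay $k$ maps its $n$ observations to an index $U_k$ that takes at most $e^{nC_k}$ values. This map may depend on the codebooks.
3. *Decoding function:* The CP estimates all messages from $U_{\mathcal K}$.

All terminals may share randomness that is independent of the messages, the noise and the interference.

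**Definition 2.** A rate tuple is achievable if there are codes of these rates with vanishing probability of error. The capacity region $\mathcal C_\gamma$ is the closure of the set of achievable tuples.

As in [1], [2], a scheme is *oblivious* if the codebooks are drawn with i.i.d. entries and the relaying functions do not depend on them.

### A. Class of Channels

We assume that $K\ge2$ and that any $K-1$ rows of the $K\times(K-1)$ matrix $\mathbf G$ are linearly independent. This holds for almost all gains. There is then a vector $\mathbf u$, unique up to scale and with no zero entry, such that $\mathbf u^{\mathsf T}\mathbf G=0$. Define
$$
\rho_l=\frac{(\mathbf u^{\mathsf T}\mathbf h_l)^2P_l}{\mathbf u^{\mathsf T}\mathbf\Sigma\mathbf u},\qquad \eta=\sum_{k\in\mathcal K}e^{-2C_k}. \tag{2}
$$
Thus $\rho_l$ is the signal-to-noise ratio of user $l$ after the interference is nulled. Relay $k$ can multiply its observation by $u_k$, so we assume from now on that $\mathbf u=\mathbf 1$. We put $a_l=\mathbf 1^{\mathsf T}\mathbf h_l$.

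### B. Strong Interference

The relays can add artificial interference from their shared randomness. Hence $\mathcal C_\gamma$ decreases with $\gamma$, and its limit is $\mathcal C_\infty=\bigcap_\gamma\mathcal C_\gamma$.

Let $\mathcal C_{\rm arb}$ be the capacity region when the probability of error must vanish uniformly over all deterministic interference sequences. Averaging over the interference gives $\mathcal C_{\rm arb}\subseteq\mathcal C_\infty$.

## III. Main Results

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. Suppose that $\rho_l\ge p$ for all $l$, where $0<p\le1$, and that*
$$
(1+\rho_{\mathcal L})\,\eta\le c\,p^{20}K^{-37}. \tag{3}
$$
*Then $\mathcal C_\infty=\mathcal C_{\rm arb}$, and this region is the set of nonnegative tuples such that, for all nonempty $\mathcal T\subseteq\mathcal L$,*
$$
R_{\mathcal T}\le\frac12\log\Big(1+\rho_{\mathcal T}\big(1-\eta\,e^{2R_{\mathcal L}}\big)\Big). \tag{4}
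$$
*The region is achieved by an oblivious scheme with Gaussian codebooks.*

**Proof:** The direct part, which does not need (3), is proved in Section IV. The converse part is proved in Section V. ∎

For a fixed sum rate, (4) describes a Gaussian multiple access channel with inflated noise. Solving the constraint for $\mathcal T=\mathcal L$ therefore gives the sum capacity.

**Corollary 1.** *Under the conditions of Theorem 1, the sum capacity is*
$$
\frac12\log\frac{1+\rho_{\mathcal L}}{1+\rho_{\mathcal L}\sum_{k}e^{-2C_k}}. \tag{5}
$$

**Remark 1.** As $\gamma\to\infty$, the cut-set bound becomes $R_{\mathcal T}\le\frac12\log(1+\rho_{\mathcal T})$ and $R_{\mathcal L}\le\min_kC_k$. It is not tight under (3). With equal links, (5) shows that a sum rate $r$ requires exactly
$$
C=\frac12\log\frac{\rho_{\mathcal L}}{(1+\rho_{\mathcal L})e^{-2r}-1}+\frac12\log K
$$
on each link. The first term is what a single oblivious relay needs, with Gaussian codebooks, when it observes the nulled signal. The second term is the price of distributing that observation over $K$ relays.

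**Remark 2.** Consider the compress-and-forward region of [1, Theorem 3] with Gaussian inputs and test channels. Its constraint for the set of all relays forces the quantization noise to grow in proportion to $\gamma$, so its rates tend to zero. The scheme that is optimal for conditionally independent outputs thus fails here, although oblivious relaying remains optimal.

**Remark 3.** Condition (3) holds if every $C_k$ is at least $\frac12\log(1+\rho_{\mathcal L})+19\log K+10\log\frac1p+\frac12\log\frac1c$. The constant $c$ given by the proof is very small, and neither it nor the exponents are optimized. Some condition is necessary. For $\eta\ge1$, (5) is not positive, yet a positive rate is achieved by spending all of the fronthaul on a fraction of the time.

## IV. Proof of Direct Part of Theorem 1

We use the following fact from [9], [16].

*Let $q_1,\dots,q_K>0$, $Q=\sum_kq_k$ and $v>Q$. There are sequences of $n$-dimensional lattices $\Lambda\subset\Lambda_k$, $k\in\mathcal K$, with $\frac1n\log|\Lambda_k/\Lambda|\to\frac12\log(v/q_k)$ and the following property. Let $e_k$ be uniform on the Voronoi cell of $\Lambda_k$, let $T$ be i.i.d. $\mathcal N(0,\sigma^2)$, and let all of these be independent. With probability tending to one, $T+\sum_ke_k$ has energy at most $n(\sigma^2+Q+o(1))$, and, if $\sigma^2+Q<v$, it lies in the Voronoi cell of $\Lambda$.*

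Scale the observations so that $\mathbf 1^{\mathsf T}\mathbf\Sigma\mathbf 1=1$. Take a nonzero tuple satisfying (4), and put
$$
r=R_{\mathcal L},\qquad \nu=\frac1{1-\eta e^{2r}},\qquad q_k=\nu e^{2(r-C_k)}.
$$
Then $\nu=1+Q$, and (4) reads $\rho_{\mathcal T}\ge\nu(e^{2R_{\mathcal T}}-1)$.

Lower the $\rho_l$ to a minimal vector $(\rho_l')$ that still satisfies these inequalities. By minimality, every user belongs to a set $\mathcal T$ whose inequality is tight. The right side is supermodular in $\mathcal T$, so tight sets are closed under union. Hence $\mathcal L$ is tight, which means $\rho'_{\mathcal L}+\nu=\nu e^{2r}$.

Now reduce the nonzero $\rho'_l$ and $R_l$ slightly, so that the inequalities are strict for the active users. Choose $v$ with $\rho'_{\mathcal L}+\nu<v<\nu e^{2r}$. Then $\frac12\log(v/q_k)<C_k$.

User $l$ draws an i.i.d. Gaussian codebook of variance $\rho'_l/a_l^2$. It sends zero in the vanishingly rare event that its codeword violates the energy constraint. Relay $k$ adds a shared dither, quantizes to $\Lambda_k$, and sends the result modulo $\Lambda$.

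The CP removes the dithers, adds the $K$ messages, and reduces modulo $\Lambda$. The interference cancels, whatever its value. With probability tending to one, the result is
$$
\hat Y=\sum_la_lX_l+Z',
$$
where $Z'$ is independent of the codewords and has energy at most $n(\nu+o(1))$.

Let $\varphi_\nu$ be the density of $\mathcal N(0,\nu\mathbf I_n)$, and fix a small $\delta>0$. The CP looks for the unique tuple of codewords such that, for every nonempty set $\mathcal T$ of active users,
$$
\frac{\varphi_\nu(\hat Y-\sum_{l}a_lx_l)}{\varphi_{\nu+\rho'_{\mathcal T}}(\hat Y-\sum_{l\notin\mathcal T}a_lx_l)}\ge e^{n(R_{\mathcal T}+\delta)}.
$$
For the transmitted tuple, the normalized logarithm of the ratio is at least $\frac12\log(1+\rho'_{\mathcal T}/\nu)-o(1)$ with high probability. So this tuple passes. For a tuple that is wrong exactly on $\mathcal T$, the ratio has mean one over the wrong codewords. Markov's inequality and the union bound show that no wrong tuple passes, with high probability. Hence (4) is contained in $\mathcal C_{\rm arb}$. ∎

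## V. Proof of Converse Part of Theorem 1

### A. Preliminaries

Let $(R_1,\dots,R_L)\in\mathcal C_\infty$, and put $r=R_{\mathcal L}$ and $z=\eta e^{2r}$. Fix $\theta\in(0,1]$, and scale the observations so that $\mathbf 1^{\mathsf T}\mathbf\Sigma\mathbf 1=1+\theta$. Fix a nonempty $\mathcal T\subseteq\mathcal L$, and put
$$
P=\sum_{l\in\mathcal T}a_l^2P_l=(1+\theta)\rho_{\mathcal T}\ge p.
$$
We will show that
$$
R_{\mathcal T}\le\tfrac12\log\big(1+P(1-z)\big). \tag{6}
$$
Letting $\theta\to0$ then gives (4).

Choose a sequence of codes along which $\gamma\to\infty$, $n\to\infty$, the probability of error vanishes, and the rates converge to the given tuple. By fixing the shared randomness, we may take the codes to be deterministic. All $o(\cdot)$ terms refer to this sequence. Some parameters below depend on the code. They stay in fixed compact sets on which the estimates are uniform.

From now on, $X_l$ and $Y_k$ denote blocks of length $n$, and $\mathbf X=X_{\mathcal L}$. Put $X=\sum_{l\in\mathcal T}a_l(X_l-\mathrm EX_l)$. The codewords are independent, so $\|X\|^2\le P$.

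Let $\Gamma\succeq0$ be a $K\times K$ matrix with $\mathbf 1^{\mathsf T}\Gamma\mathbf 1=1$ and entries at most $2$ in absolute value. Consider
$$
\mathbf N=\mathbf\Sigma+\gamma\mathbf G\mathbf G^{\mathsf T}-\Gamma.
$$
We have $\mathbf 1^{\mathsf T}\mathbf N\mathbf 1=\theta>0$, and $\mathbf G\mathbf G^{\mathsf T}$ is positive definite on $\mathbf 1^\perp$. Hence $\mathbf N\succ0$ for large $\gamma$, and $\mathbf v^{\mathsf T}\mathbf N^{-1}\mathbf v\to0$ for $\mathbf v\perp\mathbf 1$. We may therefore write
$$
Y_k=m_k+\xi_k,\qquad k\in\mathcal K,
$$
where $\xi=\xi_{\mathcal K}$ is i.i.d. $\mathcal N(0,\Gamma)$ over time and independent of $\mathbf X$ and $m=m_{\mathcal K}$. We call this the *splitting with covariance* $\Gamma$.

**Lemma 1.** *Let $\alpha_k\ge0$ satisfy $\sum_k\alpha_k=1$, and put $y_k=m_k-\alpha_kX$. Then*
$$
nR_{\mathcal T}\le\sum_kH(U_k|y_k)-H(U_{\mathcal K}|m)+o(n), \tag{7}
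$$
$$
nC_k\ge nr+H(U_{\mathcal K}|m)-\sum_{j\ne k}H(U_j|m)-o(n). \tag{8}
$$

**Proof:** For $l\in\mathcal T$, the codeword $X_l$ enters $y=y_{\mathcal K}$ along $\mathbf h_l-a_l\alpha$, which is orthogonal to $\mathbf 1$. The noise in $y$ has covariance $\mathbf N$. Hence $I(X_{\mathcal T};y|X_{\mathcal T^c})=o(n)$. By Fano's inequality,
$$
nR_{\mathcal T}\le I(X_{\mathcal T};U_{\mathcal K},y|X_{\mathcal T^c})+o(n)=H(U_{\mathcal K}|y,X_{\mathcal T^c})-H(U_{\mathcal K}|y,\mathbf X)+o(n).
$$
The first entropy is at most $\sum_kH(U_k|y_k)$, and the second equals $H(U_{\mathcal K}|m)$. This proves (7).

Any $K-1$ rows of $\mathbf G$ are independent, so $I(\mathbf X;Y_{\mathcal K\setminus k})=o(n)$. By Fano's inequality again,
$$
nC_k\ge H(U_k|U_{\mathcal K\setminus k})\ge nr-o(n)+H(U_k|U_{\mathcal K\setminus k},\mathbf X).
$$
Conditioning the last entropy on $m$ gives (8). ∎

### B. The Effective Noise of a Relay

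Fix a relay and drop its index. Its observation is $Y=A+B_{\sigma^2}$. Here $A$ is a function of $\mathbf X$ with $\|A\|$ bounded, $(B_t)$ is a standard Brownian motion in $\mathbb R^n$ independent of $\mathbf X$, and $\sigma^2\to\infty$.

Put $m_t=Y-B_t$, so that $B_t$ is independent of $(m_t,\mathbf X)$. Define
$$
H(t)=\frac1nH(U|m_t),\qquad \psi_t=\frac1t\mathrm E[B_t|U,m_t],\qquad J(t)=\|\psi_t\|^2,\qquad q(t)=\frac1{J(t)}-t.
$$
Since $J(t)\le1/t$, we have $q(t)\in[0,\infty]$. We call $q(t)$ the *effective noise* at level $t$. For a Gaussian test channel, it would equal the variance of the quantization noise at every level.

Suppose that $Y$ is written in any way as a sum of two terms, the second of which is i.i.d. $\mathcal N(0,t)$ and independent of the first term and of $\mathbf X$. Then the two terms have the same joint law with $\mathbf X$ as $(m_t,B_t)$. In particular, restoring the index, every splitting satisfies $H(U_k|m)=nH_k(\Gamma_{kk})$.

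**Lemma 2.** *For $0<t'<t<\sigma^2$,*
$$
H(t)-H(t')=\frac12\int_{t'}^t\frac{dx}{x+q(x)}. \tag{9}
$$
*If $J(t)>0$, put $F=m_{t'}-m_t+\psi_{t'}/J(t')$ and $\epsilon=\psi_t/J(t)-F$. Then $\epsilon$ is orthogonal to $F$ and to $m_{t'}-m_t$, and*
$$
\|F\|^2=t+q(t'),\qquad \|\epsilon\|^2=q(t)-q(t').
$$
*In particular, $q$ is nondecreasing.*

**Proof:** Let $\ell_t(u|m)=\Pr\{U=u|m_t=m\}$. This function solves $\partial_t\ell=\frac12\nabla^2\ell$, and $\psi_t=\nabla\log\ell_t(U|m_t)$. Therefore
$$
\Big(\partial_t-\frac12\nabla^2\Big)\Big(-\sum_u\ell\log\ell\Big)=\frac12\sum_u\frac{|\nabla\ell|^2}{\ell}.
$$
The density of $m_t$ solves the backward heat equation. Averaging over it gives de Bruijn's identity $H'(t)=J(t)/2$, which is (9).

The Brownian bridge on $[0,t]$ is independent of $(B_t,m_t)$. Hence
$$
\mathrm E[\psi_{t'}|U,m_t]=\psi_t,\qquad \mathrm E[m_{t'}-m_t|U,m_t]=(t-t')\psi_t.
$$
The first identity gives $J(t')\ge J(t)$. Also, $\psi_{t'}$ has mean zero given $(m_{t'},m_t)$. It follows that
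$$
\|F\|^2=\langle F,\psi_t/J(t)\rangle=t+q(t'),
$$
and that $F$ and $\psi_t/J(t)$ both have inner product $t-t'$ with $m_{t'}-m_t$. Since $\|\psi_t/J(t)\|^2=t+q(t)$, the claims follow. ∎

### C. Dependence Between the Relays

For a splitting with covariance $\Gamma$, define the total correlation
$$
\mathrm{TC}(\Gamma)=\sum_kH_k(\Gamma_{kk})-\frac1nH(U_{\mathcal K}|m).
$$
The next lemma bounds it by its value for Gaussian test channels. The error depends only on how much the effective noises vary.

**Lemma 3.** *Let $t_k>0$ satisfy $\Gamma-\operatorname{diag}(t_k)\succ0$. Suppose that $q_k(\Gamma_{kk})<\infty$, and put $\delta_k=q_k(\Gamma_{kk})-q_k(t_k)$. Then, for any numbers $0\le\bar q_k\le q_k(t_k)$,*
$$
\mathrm{TC}(\Gamma)\le\frac12\log\frac{\prod_k(\Gamma_{kk}+\bar q_k)}{\det(\Gamma+\operatorname{diag}(\bar q_k))}+\frac K2\sum_k\frac{(\Gamma_{kk}-t_k)\,\delta_k}{t_k^2}. \tag{10}
$$

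**Proof:** Put $\Gamma'=\Gamma-\operatorname{diag}(t_k)$. Write $\xi=\xi'+\xi''$, with independent Gaussian parts of covariances $\Gamma'$ and $\operatorname{diag}(t_k)$. The indices are independent given $(m,\xi')$, so
$$
H(U_{\mathcal K}|m)=n\sum_kH_k(t_k)+I(\xi';U_{\mathcal K}|m).
$$

Apply Lemma 2 to relay $k$, with $m_k$ at level $\Gamma_{kk}$ and $m_k+\xi'_k$ at level $t_k$. This gives
$$
F_k=\xi'_k+\psi_{k,t_k}/J_k(t_k),\qquad \|\epsilon_k\|^2=\delta_k,
$$
and $F_k+\epsilon_k$ is a function of $(U_k,m_k)$.

The score $\psi_{k,t_k}$ has mean zero given $m$, $\xi'$ and the other indices. Hence the Gram matrix of $(F_k)$ is $\Gamma+\operatorname{diag}(q_k(t_k))$, and $\langle F_k,\xi'_j\rangle=\Gamma'_{kj}$. For the same reason, $\epsilon_k$ is orthogonal to $\psi_{j,t_j}$ for $j\ne k$.

Next, $\xi'_j$ is a multiple of $\xi'_k$ plus a centered term independent of $(m,\xi'_k,U_k)$. So $\epsilon_k$ is orthogonal to every $\xi'_j$, and therefore to every $F_j$. By the Cauchy–Schwarz inequality, the Gram matrix of $(\epsilon_k)$ is at most $K\operatorname{diag}(\delta_k)$. Thus the Gram matrix of $(F_k+\epsilon_k)$ is at most
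$$
M=\Gamma+\operatorname{diag}(\hat q_k),\qquad \hat q_k=q_k(t_k)+K\delta_k.
$$

Estimate $\xi'$ by $\Gamma'M^{-1}(F+\epsilon)$. The error has Gram matrix at most $\Gamma'-\Gamma'M^{-1}\Gamma'$. The maximum entropy bound then gives
$$
\frac1nI(\xi';U_{\mathcal K}|m)\ge\frac12\log\frac{\det M}{\det(M-\Gamma')}=\frac12\log\frac{\det M}{\prod_k(t_k+\hat q_k)}.
$$
By (9) and the monotonicity of $q_k$,
$$
H_k(\Gamma_{kk})-H_k(t_k)\le\frac12\log\frac{\Gamma_{kk}+\hat q_k}{t_k+\hat q_k}+\frac{K\delta_k(\Gamma_{kk}-t_k)}{2t_k^2}.
$$
These bounds prove (10) with $\hat q_k$ in place of $\bar q_k$. Finally, the first term of (10) is nonincreasing in each $\bar q_k$, because $(M^{-1})_{kk}\ge1/M_{kk}$ for every $M\succ0$. ∎

### D. Arbitrary Codebooks

The terms $H(U_k|y_k)$ in (7) depend on the codebooks. To bound them, we first show that a nearly Gaussian observation is not much more informative than a nearly Gaussian observation of smaller variance.

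**Lemma 4.** *Let $V=(U,W)$, and let $\mu$ be a function of $V$. Let $O_1,O_2$ be random vectors with*
$$
D\big(P_{O_i|V}\,\|\,\mathcal N(\mu,\nu_i\mathbf I)\,|\,P_V\big)=nd_i,\qquad 0<\nu_1<\nu_2.
$$
*Then*
$$
I(W;O_2|U)\le I(W;O_1|U)+\frac{4\nu_2}{\nu_2-\nu_1}\,n(d_1+d_2).
$$

**Proof:** We may couple $O_1$ and $O_2$ freely given $V$. Put $b=\nu_2-\nu_1$. With $N$ an independent standard Gaussian vector, define
$$
\zeta_1=\frac{\nu_1}{\nu_2}(O_2-\mu)+\sqrt{\frac{\nu_1b}{\nu_2}}\,N,\qquad \zeta_2=O_2-\mu-\zeta_1.
$$
If $O_2-\mu$ were $\mathcal N(0,\nu_2\mathbf I)$, these would be independent Gaussian vectors of variances $\nu_1$ and $b$. The chain rule therefore gives $d_2=d'+d''$. Here $nd'$ is the divergence of $\zeta_1$ from $\mathcal N(0,\nu_1\mathbf I)$ given $V$, and $nd''$ is that of $\zeta_2$ from $\mathcal N(0,b\mathbf I)$ given $(V,\zeta_1)$.

Talagrand's inequality [14] states that the squared Wasserstein distance from a law $\pi$ to $\mathcal N(0,\nu\mathbf I)$ is at most $2\nu D(\pi\|\mathcal N(0,\nu\mathbf I))$. By the triangle inequality, we can therefore generate $O_1$ from $(V,\zeta_1)$ so that $e=\mu+\zeta_1-O_1$ satisfies
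$$
\|e\|^2\le4\nu_1(d_1+d').
$$

Put $\bar\zeta=\mathrm E[\zeta_2|V,\zeta_1]$, so that $\|\bar\zeta\|^2\le2bd''$. Since $O_2-O_1=e+\zeta_2$,
$$
\begin{aligned}
I(W;O_2|U)-I(W;O_1|U)&\le I(V,\zeta_1,O_1;\,e+\zeta_2)\\
&\le n\Big(d''+\frac{\|e\|^2+2\langle e,\bar\zeta\rangle}{2b}\Big)\le n\Big(2d''+\frac{\|e\|^2}b\Big).
\end{aligned}
$$
The second step bounds the mutual information by the conditional divergence from $\mathcal N(0,b\mathbf I)$. The lemma follows. ∎

We return to a single relay, in the notation of Section V-B.

**Lemma 5.** *Let $t_0,\beta>0$ and $y=m_{t_0}-\tilde X$, where $\tilde X$ is a function of $\mathbf X$ with $\|\tilde X\|^2\le\beta$. Choose $w,\kappa,\delta$ in one of two ways:*

- *$w=\kappa=\delta=0$; or*
- *$0<w\le t_0/8$, $\kappa=q(w)\le w$, and $\delta=q(w)-q(w-4w^2/t_0)$.*

*For $t_0\le t<t_0+\beta$, put $\lambda=\dfrac{t_0+\beta-t}{4(t_0+\beta+\kappa)}$. Then*
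$$
\frac1nH(U|y)-H(t_0)\le\frac12\log\Big(1+\frac\beta{t_0+\kappa}\Big)-\frac\lambda2\int_{t_0}^t\Big(\frac1{x+\kappa}-\frac1{x+q(x)}\Big)dx+\frac{16\delta}{t_0}+o(1). \tag{11}
$$

The first term on the right is the capacity of a Gaussian channel with noise $t_0+\kappa$. The integrand is nonnegative. It penalizes growth of the effective noise, even at levels above $t_0$.

**Proof:** *Step 1: a genie signal.* Let $x\in\{t_0,t\}$. If $w=0$, put $W=\mu=Y$.

Otherwise, let $B'$ be i.i.d. $\mathcal N(0,w)$, independent of $\mathbf X$, and coordinatewise jointly Gaussian with $(B_{\sigma^2},B_x)$. Give it covariance $w$ with $B_{\sigma^2}$ and covariance $-\kappa$ with $B_x$. Such a vector exists for large $\sigma^2$, because $xw-\kappa^2\ge7w^2$.

Put $W=Y-B'$. Then $B'$ is independent of $(W,\mathbf X)$. So $(\mathbf X,Y,W)$ has the law of $(\mathbf X,Y,m_w)$ for either value of $x$. Put
$$
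\psi=\frac1w\mathrm E[B'|U,W],\qquad \mu=W+\frac{\psi}{J(w)},\qquad V=(U,W).
$$

The score $\psi$ has mean zero given $(W,\mathbf X)$. The vector $B_x$ is the sum of $-(\kappa/w)B'$, a multiple of $W-A$, and a centered term independent of $(\mathbf X,W,B')$. Hence $\langle B'-B_x,\psi\rangle=(w+\kappa)J(w)=1$.

Now $m_x-\mu=B'-B_x-\psi/J(w)$ has mean zero given $\mathbf X$, and $\|B'-B_x\|^2=x+w+2\kappa$. We obtain
$$
\|m_x-\mu\|^2=x+\kappa,\qquad \|y-\mu\|^2\le\nu:=t_0+\kappa+\beta. \tag{12}
$$
These relations also hold when $w=0$.

Let $nD_x$ and $nd$ be the divergences, given $V$, of $m_x$ from $\mathcal N(\mu,(x+\kappa)\mathbf I)$ and of $y$ from $\mathcal N(\mu,\nu\mathbf I)$. By (12),
$$
\tfrac1nh(m_x|V)=\tfrac12\log2\pi e(x+\kappa)-D_x,\qquad \tfrac1nh(y|V)\le\tfrac12\log2\pi e\nu-d.
$$

*Step 2: $D_x$ is small.* If $w=0$, then $D_x=o(1)$, because $B_x$ is Gaussian given $(Y,\mathbf X)$, with variance tending to $x$.

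Let $w>0$. Given $\mathbf X$, the vectors $Y,W,m_x$ are jointly Gaussian. As $\sigma^2\to\infty$, the variance of $m_x$ given $W$ tends to $x+w+2\kappa$. The variance of $Y$ given $(W,m_x)$ tends to
$$
w'=w-\frac{(w+\kappa)^2}{x+w+2\kappa}\ge w-\frac{4w^2}{t_0}\ge\frac w2.
$$
We have
$$
h(m_x|V)\ge h(m_x|V,\mathbf X)=h(m_x|W,\mathbf X)-H(U|W,\mathbf X)+H(U|W,m_x,\mathbf X).
$$
By (9), $H(\cdot)$ is uniformly Lipschitz away from zero. So the last two entropies are $nH(w)$ and $nH(w')+o(n)$. Moreover, $(x+\kappa)/(x+w+2\kappa)=(w'+\kappa)/(w+\kappa)$. Therefore
$$
D_x\le\frac12\int_{w'}^w\Big(\frac1{s+q(s)}-\frac1{s+\kappa}\Big)ds+o(1)\le\frac{8\delta}{t_0}+o(1). \tag{13}
$$

*Step 3: comparison.* For $O=y$ and for $O=m_x$,
$$
H(U|O)=H(U)-h(O)+h(O|V)+I(W;O|U).
$$
In both cases $h(O)=\frac n2\log2\pi e\sigma^2+o(n)$. The lower bound comes from conditioning on $\mathbf X$, and the upper bound from the second moment. Subtracting the two identities gives
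$$
\frac1nH(U|y)\le H(x)+\frac12\log\frac\nu{x+\kappa}-d+D_x+\frac{I(W;y|U)-I(W;m_x|U)}n+o(1). \tag{14}
$$

Take $x=t_0$. Since $y$ is a function of $(m_{t_0},\mathbf X)$, the difference of mutual informations is at most $I(\mathbf X;Y,W,m_{t_0})$. This is $o(n)$, because the noise $B_{\sigma^2}$ still has variance $\sigma^2-O(1)$ given $Y-W$ and $B_{t_0}$.

Take $x=t$. By Lemma 4, the difference is at most $n(d+D_t)/\lambda$.

Add the two resulting inequalities with weights $1-\lambda$ and $\lambda$. The terms in $d$ cancel, and the terms in $D_{t_0}$ and $D_t$ have total weight $2$. Now (9) and (13) give (11). ∎

### E. Coarse Relays

Set
$$
\tau=10^{-21}p^6K^{-12},\qquad t^*=1+p/4.
$$
Take $c$ in (3) small enough that
$$
2(1+\rho_{\mathcal L})\eta\le\frac{p^2\tau^3}{4000K}.
$$
The value $c=10^{-67}$ suffices.

Fix a relay $k$. Use (7) with $\Gamma_{kk}=\alpha_k=1$ and all other entries of $\Gamma$ and $\alpha$ equal to zero. For $j\ne k$, the index $U_j$ is then a function of $y_j=Y_j$. Apply Lemma 5 with $w=0$, $t_0=1$, $\beta=P$ and $t=1+p/2$. Here $\lambda\ge p/16$, so
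$$
R_{\mathcal T}\le\frac12\log(1+P)-\frac p{32}\int_1^{1+p/2}\Big(\frac1x-\frac1{x+q_k(x)}\Big)dx+o(1). \tag{15}
$$
Applied to the set of all users, this gives $e^{2r}\le2(1+\rho_{\mathcal L})$. Hence
$$
z\le\frac{p^2\tau^3}{4000K}. \tag{16}
$$

Suppose that $q_k(t^*)>\tau^3$ for some $k$. The integrand in (15) is then at least $\tau^3/4$ on $[t^*,1+p/2]$, so
$$
R_{\mathcal T}\le\frac12\log(1+P)-\frac{p^2\tau^3}{512}+o(1).
$$
Since $\frac12\log(1+P(1-z))\ge\frac12\log(1+P)-z$, the bound (16) gives (6) up to $o(1)$ for such codes.

It remains to treat codes with $q_k(t^*)\le\tau^3$ for all $k$. For these codes, put
$$
\bar q_k=q_k(\tau^3),\qquad Q=\sum_k\bar q_k,\qquad \Delta_k=q_k(t^*)-\bar q_k,\qquad \Delta=\sum_k\Delta_k.
$$

### F. A Bound on the Users' Rates

**Proposition 1.**
$$
R_{\mathcal T}\le\frac12\log\Big(1+\frac P{1+Q}\Big)-\frac{p^2\Delta}{2000K}+o(1).
$$

**Proof:** Relabel the relays so that $\Delta_1\ge\Delta/K$. We use the following pigeonhole fact twice. An interval of length $\ell$ inside $[\tau^3,t^*]$ contains, for each $g\le\ell$, an interval of length $g$ over which $q_k$ increases by at most $2g\Delta_k/\ell$.

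*Step 1: the splitting.* Put $v=P+1+Q$. For numbers $\nu_j\in[\tau,2\tau]$, $j\ge2$, to be chosen below, put
$$
\nu_1=v-\sum_{j\ge2}\nu_j,\qquad \alpha_k=\frac{\nu_k}v,\qquad \Gamma=\operatorname{diag}(\nu_k-\bar q_k)-P\alpha\alpha^{\mathsf T}.
$$
Then $\sum_k\alpha_k=1$ and $\mathbf 1^{\mathsf T}\Gamma\mathbf 1=1$. Also,
$$
\Gamma_{kk}+\bar q_k+P\alpha_k^2=\nu_k,\qquad \det(\Gamma+\operatorname{diag}(\bar q_k))=\Big(1-\frac Pv\Big)\prod_k\nu_k. \tag{17}
$$
With $s=\sum_{j\ge2}\nu_j\le2K\tau$, we have
$$
\Gamma_{11}=1+Q-\bar q_1-s+\frac{2Ps}v-\frac{Ps^2}{v^2}.
$$
So $|\Gamma_{11}-1|\le p/10$ and $P\alpha_1^2\ge0.9p$. For distinct $i,j\ge2$, we have $|\Gamma_{1j}|\le2\tau$ and $|\Gamma_{ij}|\le4\tau^2$.

The entry $\Gamma_{jj}=\nu_j-\bar q_j-P\nu_j^2/v^2$ depends only on $\nu_j$. As $\nu_j$ ranges over $[\tau,2\tau]$, it covers an interval of length at least $\tau/2$ inside $[\tau/2,2\tau]$. Put $g=8K\tau^{5/3}$. Choose $\nu_j$ so that $[\Gamma_{jj}-g,\Gamma_{jj}]$ lies in this interval and $q_j$ increases over it by at most $4g\Delta_j/\tau$. Put
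$$
t_1=\Gamma_{11}-K\tau^{1/3}\ge\tfrac12,\qquad t_j=\Gamma_{jj}-g\ge\tfrac\tau2\quad(j\ge2).
$$
The inequality $4\tau|x_1x_j|\le\tau^{1/3}x_1^2+4\tau^{5/3}x_j^2$, with the bounds on the off-diagonal entries, shows that $\Gamma-\operatorname{diag}(t_k)\succ0$. In particular, the splitting exists.

*Step 2: the total correlation.* In (10), relay $1$ contributes an error of at most $2K^2\tau^{1/3}\Delta_1$. Relay $j\ge2$ contributes at most $8Kg^2\Delta_j/\tau^3=512K^3\tau^{1/3}\Delta_j$. By (17),
$$
\mathrm{TC}(\Gamma)\le\frac12\log\frac v{v-P}+\frac12\sum_k\log\frac{\Gamma_{kk}+\bar q_k}{\nu_k}+512K^3\tau^{1/3}\Delta. \tag{18}
$$

*Step 3: the individual relays.* For each $k$, choose $w$ so that $[w-32\tau^5,w]$ lies in $[\tau^3,2\tau^3]$ and $q_k$ increases over it by at most $64\tau^2\Delta_k$.

Apply Lemma 5 with this $w$, with $t_0=\Gamma_{kk}\ge\tau/2$, and with $\beta=P\alpha_k^2$. Its conditions hold, since $\bar q_k\le\kappa\le\tau^3\le w$. We also have $4w^2/t_0\le32\tau^5$, so $16\delta/t_0\le2048\tau\Delta_k$.

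For $k\ge2$, take $t=t_0$. Using $\kappa\ge\bar q_k$ and (17), we get
$$
\frac1nH(U_k|y_k)-H_k(\Gamma_{kk})\le\frac12\log\frac{\nu_k}{\Gamma_{kk}+\bar q_k}+2048\tau\Delta_k+o(1). \tag{19}
$$

For $k=1$, take $t=1+p/2$. Then $t-t_0\le2\beta/3$, so
$$
\lambda\ge\frac{\beta}{12(2+\beta)}\ge\frac p{40}.
$$
On $[t^*,t]$, the integrand in (11) is at least $(q_1(t^*)-\kappa)/4$. The integral term therefore subtracts at least $p^2(q_1(t^*)-\kappa)/1280$. In addition,
$$
\frac12\log\Big(1+\frac\beta{t_0+\bar q_1}\Big)-\frac12\log\Big(1+\frac\beta{t_0+\kappa}\Big)\ge\frac{\beta(\kappa-\bar q_1)}{4(2+\beta)}\ge\frac p{13}(\kappa-\bar q_1).
$$
So (19) holds for $k=1$ with a further $p^2\Delta_1/1280$ subtracted on the right.

*Step 4: summation.* By (7), $R_{\mathcal T}$ is at most the sum of the left sides of (18) and (19), plus $o(1)$. Therefore
$$
R_{\mathcal T}\le\frac12\log\frac v{v-P}-\Big(\frac{p^2}{1280K}-600K^3\tau^{1/3}\Big)\Delta+o(1).
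$$
Since $v-P=1+Q$ and $\tau^{1/3}=10^{-7}p^2K^{-4}$, the proposition follows. ∎

### G. A Bound on the Fronthaul

**Proposition 2.** *For every $k$, we have $\bar q_k>0$ and*
$$
C_k\ge r+\frac12\log\frac{1+Q}{\bar q_k}-\frac\Delta{\tau^3}-o(1).
$$

**Proof:** Use the splitting with
$$
\Gamma_{jj}=\tau,\qquad \Gamma_{kj}=\Gamma_{jk}=-(\tau+\bar q_j)\quad(j\ne k),\qquad \Gamma_{kk}=1+\sum_{j\ne k}(\tau+2\bar q_j),
$$
and all other entries zero. Then $\mathbf 1^{\mathsf T}\Gamma\mathbf 1=1$ and $\Gamma_{kk}\le t^*$. Taking Schur complements shows that $\Gamma\succ\frac\tau2\mathbf I$ and that
$$
\det(\Gamma+\operatorname{diag}(\bar q_j))=(1+Q)\prod_{j\ne k}(\tau+\bar q_j).
$$
Lemma 3, with every $t_j=\tau/2$, gives
$$
\mathrm{TC}(\Gamma)\le\frac12\log\frac{\Gamma_{kk}+\bar q_k}{1+Q}+\frac{4K\Delta}{\tau^2}.
$$

We have $q_k(x)\le\bar q_k$ for $x\le\tau^3$, and $q_k(x)\le\bar q_k+\Delta_k$ for $x\le t^*$. Since $H_k\ge0$, (9) gives
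$$
H_k(\Gamma_{kk})\ge\frac12\log\frac{\Gamma_{kk}+\bar q_k}{\bar q_k}-\frac{\Delta_k}{2\tau^3}.
$$
The left side is finite, so $\bar q_k>0$. By (8), $C_k\ge r+H_k(\Gamma_{kk})-\mathrm{TC}(\Gamma)-o(1)$. The proposition follows because $8K\tau\le1$. ∎

### H. Completion of the Proof

Exponentiate the inequalities of Proposition 2 and sum them over $k$. This gives
$$
\frac Q{1+Q}\ge z\,e^{-2\Delta/\tau^3}-o(1)\ge z-\frac{2z\Delta}{\tau^3}-o(1).
$$
Since $z\le1/2$, it follows that
$$
1+\frac P{1+Q}\le\big(1+P(1-z)\big)\Big(1+\frac{4z\Delta}{\tau^3}\Big)+o(1).
$$
Substituting into Proposition 1, we obtain
$$
R_{\mathcal T}\le\frac12\log\big(1+P(1-z)\big)+\Big(\frac{2z}{\tau^3}-\frac{p^2}{2000K}\Big)\Delta+o(1).
$$
By (16), the coefficient of $\Delta$ is not positive. Together with Section V-E, this shows that every code in the sequence satisfies (6) up to $o(1)$. Hence (6) holds, and the proof of Theorem 1 is complete. ∎

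## VI. Concluding Remarks

We determined the capacity region of a Gaussian CRAN with strongly correlated relay outputs and large finite links. The optimal relays need to know neither the codebooks nor the statistics of the interference, but they use a common lattice. The last step of the converse explains the role of large links. A relay that departs from Gaussian behavior by an amount $\Delta$ costs the users a rate proportional to $\Delta$, while the fronthaul it saves is worth only a multiple of $z\Delta$.

Three problems remain open: the smallest link capacities for which (4) is the capacity region, the exact region at finite interference power, and the case of fewer than $K-1$ interferers.
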